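\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathcal{R}}
\def\Q{\mathcal{Q}}
\def\Tr{\operatorname{Tr}}
\def\End{\operatorname{End}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Traces of intertwiners for quantum affine algebras:\\
convergence and the qKZB heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etingof, Schiffmann and Varchenko derived difference equations for twisted
traces of intertwiners of a quantum affine algebra, treating the traces as
formal power series. We prove that these series converge, for every simple
Lie algebra, every diagram automorphism and all finite dimensional
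representations, and we continue them meromorphically in the weights and
the spectral parameters. When the automorphism is trivial, we prove that
the traces satisfy one more equation, the qKZB heat equation. We deduce
that they are meromorphic in the whole region $|q^{-2\omega}|<1$,
$|q^{-2k}|<1$ of the two elliptic moduli.
\end{abstract}

\section{Introduction}

In \cite{ESV}, Etingof, Schiffmann and Varchenko attach a trace function to
a quantum affine algebra $U_q(\widetilde\g)$ with $|q|<1$, an automorphism
$T$ of its Dynkin diagram, and finite dimensional modules $V_1,\dots,V_N$.
It is the $T$-twisted trace of a product of $N$ intertwiners over a Verma
module. It depends on spectral parameters $z_1,\dots,z_N$ and on two affine
weights $\lambda,\mu$ of levels $\omega,k$. Their main theorem states that
the normalized trace solves the Macdonald--Ruijsenaars and qKZB equations
in each of the two weights, and is symmetric in the weights if $T=1$. This
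extends the finite type results of \cite{EV1,ES}. Detailed proofs for $T=1$
were later given by Sun \cite{S2}. In both \cite{ESV} and \cite{S2} the
trace is a formal power series.

Two problems remained. The first is convergence, which is predicted in
\cite[Section 4, Remark 1]{ESV}. Sun \cite{S1} proved it for
$\g=\mathfrak{sl}_2$, $T=1$, $N=1$ and the three-dimensional module (with
the opposite coproduct), by identifying the trace with an elliptic
hypergeometric integral. To our knowledge this is the only nontrivial case
that has been settled. The second problem is the qKZB heat equation, an
integral equation which shifts $\omega$ by $k$. Felder and Varchenko
conjectured it for their $\mathfrak{sl}_2$ integrals and proved it in
special cases, including the three-dimensional module \cite{FV1,FV2}.
Etingof and Varchenko proved it for traces of quantum groups of finite
type, and proposed the affine case as a problem \cite[Introduction]{EV2}.

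Here we solve both problems, for $\g$ of any type and arbitrary
$V_1,\dots,V_N$.
\begin{enumerate}
\item For every $T$, the trace converges in an explicit region. It extends
to a meromorphic function of all $z_i,\lambda,\mu$ subject only to
$|q^{-2k}|\ne1$ and a bound on $|q^{-2\omega}|$ which depends on the weights
of the $V_i$. We also give its possible poles (Theorem \ref{conv}).
\item For $T=1$, the trace satisfies the qKZB heat equation
(Theorem \ref{heat}).
\item For $T=1$, the trace is meromorphic in the whole region
$|q^{-2\omega}|<1$, $|q^{-2k}|<1$, and the symmetry identity holds there
(Theorem \ref{full}).
\end{enumerate}
When $T\ne1$ or $|q^{-2k}|>1$, we do not remove the bound on
$|q^{-2\omega}|$. We also do not identify the traces with the integrals of
\cite{FV1}, so the conjecture about those integrals is not settled here.

Section 2 fixes notation. In Section 3 we express the trace through two
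linear recursions. Section 4 proves convergence, Section 5 proves the heat
equation, and Section 6 uses it to enlarge the domain.

Several of our arguments adapt earlier ideas. Etingof and Moura
\cite[Appendix]{EM} deduced the convergence of finite dimensional
R-matrices from crossing symmetry; we use their method with one tensor
factor left in the algebra. Moving generators around the trace is the basic
method of \cite{EV1,ES}. The use of $\R^{21}\R$ to evaluate a Gaussian
integral comes from \cite{EK} and \cite[Section 4]{EV2}, where it is
applied to finite dimensional modules; we apply it directly to a tensor
product of Verma modules. A related explicit series in type A is
Shiraishi's non-stationary Ruijsenaars function. Its convergence in a
certain domain is proved in \cite{LNS}, and identities of
Cherednik--Macdonald--Mehta type for it are studied in \cite{Sh}.

\section{Notations}

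\subsection{Affine Lie algebras}

Let $\g$ be a simple complex Lie algebra of rank $r$. Let $\widetilde\g$ be
its untwisted affine algebra, with Cartan subalgebra $\widetilde\h$, simple
roots $\alpha_0,\dots,\alpha_r$ and null root $\delta$. We identify
$\widetilde\h$ with its dual by the invariant form, normalized so that the
$d_i=(\alpha_i,\alpha_i)/2$ are coprime positive integers. Define
$\rho\in\widetilde\h$ by $(\rho,\alpha_i)=d_i$ and $(\rho,\rho)=0$, and put
${\rm h}=(\rho,\delta)$. The orthogonal projection onto
$\h'=\{\rho,\delta\}^\perp$ is written $\lambda\mapsto\bar\lambda$.

For $\gamma\in Q_+=\sum\Z_{\ge0}\alpha_i$ put $|\gamma|=(\rho,\gamma)$. Then
$\gamma=\bar\gamma+|\gamma|\delta/{\rm h}$ and
$(\gamma,\gamma)=(\bar\gamma,\bar\gamma)\ge0$. Let $\bar Q$ be the lattice
with basis $\bar\alpha_1,\dots,\bar\alpha_r$. Let
$H={\rm Hom}(\bar Q,\C^*)=(\C^*)^r$, and let $H_c$ be its compact form, with
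Haar measure $dt$ of volume $1$.

Fix $q=e^\hbar$ with $|q|<1$. For $x=(\bar x,s)\in H\times\C$ put
$x^\gamma=\bar x^{\bar\gamma}s^{|\gamma|}$. A \emph{power series in $x$} is
a series $\sum_{\gamma\in Q_+}c_\gamma x^\gamma$. Two weights $\lambda,\mu$
with $(\lambda,\delta)=\omega$ and $(\mu,\delta)=k$ give points
$$x=q^{-2\lambda}=(\bar x,s),\quad y=q^{-2\mu}=(\bar y,p),\qquad
s=q^{-2\omega/{\rm h}},\quad p=q^{-2k/{\rm h}},$$
such that $x^\gamma=q^{-2(\lambda,\gamma)}$ and $y^\gamma=q^{-2(\mu,\gamma)}$.

Let $T$ be an automorphism of order $\kappa$ of the affine Dynkin diagram.
Let $B$ be the isometry of $\widetilde\h$ with $B\alpha_i=\alpha_{T(i)}$ and
$B\rho=\rho$, and let $\nu^\circ$ be the average of $\nu$ over the powers of
$B$. We always assume $B\lambda=\lambda$; the corresponding points $\bar x$
form a subtorus $H^B$. Put
$$X_\gamma=x^\gamma q^{(\gamma^\circ,\gamma^\circ)},\qquad
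Y_\gamma=y^\gamma q^{(\gamma,\gamma)}.$$

\subsection{Quantum groups}

Let $U=U_q(\widetilde\g)$, with Drinfeld--Jimbo generators $e_i,f_i,q^h$.
Put $K_\gamma=q^\gamma$ and $K_i=K_{\alpha_i}$. The coproduct is
$$\Delta(e_i)=e_i\otimes1+K_i^{-1}\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes K_i+1\otimes f_i,$$
and $S^2={\rm Ad}\,q^{2\rho}$. This is the Hopf algebra of \cite{ESV},
written in the generators $e_i=E_iK_i^{-1}$, $f_i=K_iF_i$. The map $B$
extends to $U$ by permuting the generators. Let
$U^\pm=\bigoplus_{\gamma\in Q_+}U^\pm_\gamma$ be the subalgebras generated
by the $e_i$ and by the $f_i$. We write $\Delta(b)=b_{(1)}\otimes b_{(2)}$,
and $A=A^-\otimes A^+$ for other tensors, with summation understood.
\emph{A sum whose terms involve $\beta$ and $\eta$ runs over
$\beta,\eta\in Q_+$ with $\beta+\eta=\gamma$.}

We recall standard facts on the R-matrix (\cite[Chapters 1, 4, 6]{L}, with
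$v=q^{-1}$). One has $\R^{21}=\Theta q^\Omega$, where $\Omega$ is inverse to
the form on $\widetilde\h$, and $\Theta=\sum\Theta_\gamma$ with
$\Theta_0=1$. The tensors $\Theta_\gamma\in U^-_\gamma\otimes U^+_\gamma$
are nondegenerate. If $\sigma_0$ is the anti-involution which exchanges
$e_i$ with $f_i$ and fixes $q^h$, then
$(\sigma_0\otimes\sigma_0)\Theta=\Theta^{21}$. Further,
\begin{equation}\label{inter}
\Delta(a)\Theta=\Theta\bar\Delta(a),\qquad
\bar\Delta=q^\Omega\Delta^{op}q^{-\Omega},\qquad
\bar\Delta(f_i)=f_i\otimes K_i^{-1}+1\otimes f_i.
\end{equation}
Put $L=\Theta^{-1}=\sum L_\gamma$. The hexagon identities give
\begin{align}
(\Delta\otimes1)\Theta_\gamma&=\sum\Theta_\beta^-\otimes\Theta_\eta^-K_\beta
\otimes\Theta_\eta^+\Theta_\beta^+,\label{ha}\\
(\bar\Delta\otimes1)\Theta_\gamma&=\sum\Theta_\beta^-\otimes K_{-\beta}
\Theta_\eta^-\otimes\Theta_\beta^+\Theta_\eta^+,\label{hb}\\
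(\Delta\otimes1)L_\gamma&=\sum L_\beta^-\otimes K_\beta L_\eta^-\otimes
L_\beta^+L_\eta^+,\label{hc}\\
(1\otimes\Delta)\Theta_\gamma&=\sum\Theta_\beta^-\Theta_\eta^-\otimes
\Theta_\beta^+K_{-\eta}\otimes\Theta_\eta^+.\label{hd}
\end{align}
The antipode axiom, applied to the last two, yields
\begin{equation}\label{anti}
(S\otimes1)L_\gamma=\Theta_\gamma(K_{-\gamma}\otimes1),\qquad
(1\otimes S^{-1})L_\gamma=\Theta_\gamma(1\otimes K_\gamma).
\end{equation}
For a series $A=\sum A_\gamma$ we put $A[u]=\sum u^{|\gamma|}A_\gamma$.

\subsection{Representations}

Let $M(\mu)$ be the Verma module of highest weight $\mu-\rho$, with highest
vector $1_\mu$ and dual functional $1_\mu^*$. On a Verma module or on $U^-$,
the operator $x^{\deg}$ acts by $x^\beta$ on the weight space lying $\beta$
below the top. We call $\mu$ \emph{generic} if $y^\gamma\notin q^\Z$ for all
$\gamma\in Q_+\setminus0$. The quantum Casimir operator shows that $M(\mu)$
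is then irreducible. It also shows that $\R^{21}\R$ acts on a submodule
$M(\nu)\subset M(\lambda)\otimes M(\mu)$ by
$q^{(\nu,\nu)-(\lambda,\lambda)-(\mu,\mu)}$.

Finite dimensional modules are type 1 modules over the subalgebra generated
by the $e_i,f_i,K_i^{\pm1}$, with weights taken in $\h'$. In the shifted
module $V_j(z)$, the actions of $e_i$ and $f_i$ are multiplied by $z^{d_i}$
and $z^{-d_i}$. Throughout,
$$V=V_1(z_1)\otimes\dots\otimes V_N(z_N),$$
and $\pi$ is the action on $V$. When all of $U$ has to act, we tacitly pass
to the affinization of $V$. This is a sum of copies of $V$ indexed by
$n\in\Z$, in which $V[\nu]$ has weight $\nu+n\delta/{\rm h}$. We identify $V$
with the copy $n=0$.

Let $V^0$ be the sum of the $V[\nu]$ with $\nu^\circ=0$, and $\Pi$ the
projection onto it. We assume $V^0\ne0$, since otherwise there are no
nonzero traces. Put
\begin{align*}
\Gamma&=\{\gamma\in Q_+\setminus0:\ \bar\gamma
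\text{ is a difference of two weights of }V\},\\
\Gamma^\circ&=\{\gamma\in Q_+\setminus0:\ \bar\gamma^\circ=\nu^\circ
\text{ for some weight $\nu$ of }V\},\\
s_V&=\min\{|q|^{|(\nu,\alpha_i)|/d_i}:\ 0\le i\le r,\ V[\nu]\ne0\}.
\end{align*}

\begin{theo}[\cite{KS}; see also \cite{EM}]\label{KS}
In a tensor product of two finite dimensional modules, the series
$\Theta[u]$ converges near $u=0$ and extends to a meromorphic function
on $\C$.
\end{theo}

Let $\Sigma$ be the set of poles of the finitely many matrices
$(\pi_{V_i}B^a\otimes\pi_{V_j})\Theta[u]^{\pm1}$. It is closed and discrete
in $\C$, and $r_V=\inf\{|u|:u\in\Sigma\}$ is positive.

\section{Twisted traces of intertwiners}

\subsection{Intertwiners}

Let $\mu$ be generic, $W$ a weight module and $v\in W[\nu]$. There is a
unique intertwiner $\Phi^v:M(\mu+\nu)\to M(\mu)\widehat\otimes W$ with
$(1_\mu^*\otimes1)\Phi^v1_{\mu+\nu}=v$ \cite{FR,EFK}. Define
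$J(y)=\sum J_\gamma(y)$, with $J_\gamma\in U_\gamma^-\otimes U_\gamma^+$
rational in $y$, by
\begin{equation}\label{abrr}
J_0=1,\qquad J_\gamma=Y_\gamma\sum L_\eta J_\beta.
\end{equation}
Then $J_\gamma$ is $y^\gamma$ times a power series in $y$, and $J=\Theta$ at
$p=\infty$. The next lemma is the ABRR equation \cite{ABRR}; we include a
proof to fix the conventions.

\begin{lem}\label{Phi}
For $b\in U^-$ one has $\Phi^v(b1_{\mu+\nu})=\Delta(b)J(y)(1_\mu\otimes v)$.
\end{lem}

\begin{proof}
Write $\Phi^v1_{\mu+\nu}=\sum\phi_\gamma$ with
$\phi_\gamma\in U_\gamma^-1_\mu\otimes W[\nu+\gamma]$. This vector is killed
by all $\Delta(e_i)$. Comparing components, we see that
$\phi'=\sum q^{(\gamma,\mu+\nu+\rho)}\phi_\gamma$ is killed by all
$\Delta^{op}(e_i)$. So $\R^{21}\phi'$ is singular, and by uniqueness it
equals $q^{(\mu-\rho,\nu)}\sum\phi_\gamma$. Since $q^\Omega$ acts on
$\phi_\gamma$ by $q^{(\mu-\rho-\gamma,\nu+\gamma)}$, this says
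$\sum\phi_\gamma=\Theta\sum Y_\gamma^{-1}\phi_\gamma$, which is the
recursion \eqref{abrr}.
\end{proof}

In particular,
\begin{equation}\label{top}
(1_\mu^*\otimes1)\Phi^v(b1_{\mu+\nu})=bv.
\end{equation}
Hence $(\Phi^v\otimes1)\Phi^{v'}$ is the intertwiner attached to
$J(q^{-2\nu}y)(v\otimes v')$. By induction, the composition of the
intertwiners attached to $v_j\in V_j(z_j)$ is
\begin{equation}\label{fusion}
\Phi^{v_1}\cdots\Phi^{v_N}=\Phi^{\mathbf J(v_1\otimes\dots\otimes v_N)}.
\end{equation}
Here the fusion matrix $\mathbf J$ is a product, over $j=2,\dots,N$, of
values of $J$ in $(V_1(z_1)\otimes\dots\otimes V_{j-1}(z_{j-1}))\otimes
V_j(z_j)$. It is a power series in the $z_{j+1}/z_j$.

\subsection{Trace functions}

Define $B:M(\mu)\to M(B\mu)$ by $B(a1_\mu)=B(a)1_{B\mu}$. For
$v\in V[B\mu-\mu]$ put
$$\Psi^v(\lambda,\mu)=\Tr_{M(\mu)}(\Phi^vBq^{2\lambda}).$$
It takes values in $V^0$. By \eqref{fusion}, the trace function
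$\Psi_T^{v_1,\dots,v_N}$ of \cite{ESV} is $\Psi^v$ with
$v=\mathbf J(v_1\otimes\dots\otimes v_N)$, up to our shift of $\mu$ by $\rho$.

Let $\chi(x)=\Tr_{U^-}(Bx^{\deg})$. Up to the factor $q^{2(\lambda,\rho)}$,
this is the inverse of the twisted Weyl denominator. It converges
absolutely when all $|x^{\alpha_i}|<1$. Since
$\Delta(U^-)\subset U^-\otimes U$, for $b\in U^-$ we may define a power
series $\tau(b)$ with coefficients in $\End V$ by
$$\chi(x)\tau(b)=\Pi\,\Tr_{U^-}\bigl(a\mapsto
\Delta(Bx^{\deg}a)(b\otimes1)\bigr).$$
The second tensor factor acts on $V$.

\begin{prop}\label{formula}
One has $\tau(1)=\Pi$. For $b\in U_\gamma^-$, the operator $\tau(b)$ kills
$V[\nu]$ unless $\nu^\circ=\bar\gamma^\circ$, and
\begin{equation}\label{tau}
\tau(b)=x^\gamma\,\tau(Bb_{(1)})\,\pi(Bb_{(2)}).
\end{equation}
Moreover, $\Psi^v(\lambda,\mu)=q^{2(\lambda,\mu-\rho)}\chi(x)Z(x,y)v$, where
\begin{equation}\label{Z}
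Z(x,y)=\sum_{\gamma\in Q_+}Z_\gamma,\qquad
Z_\gamma=\tau(J_\gamma^-(y))\,\pi(J_\gamma^+(y))\in\End V^0.
\end{equation}
\end{prop}

\begin{proof}
In the trace over $U_\beta^-$, the second tensor factor has weight
$\beta-B\beta-\gamma$. This gives the statement on weights. For $b=1$, only
the term $Ba\otimes K_\beta$ with $B\beta=\beta$ contributes, and then
$K_\beta=1$ on $V^0$. So $\tau(1)=\Pi$.

Right multiplication by $b$ is a homogeneous operator on $U^-$, so it can be
moved around the trace. This replaces the operator by
$a\mapsto\Delta(Bx^{\deg}(ab))=x^\gamma\Delta(Bx^{\deg}a)\Delta(Bb)$, which
proves \eqref{tau}. The formula for $\Psi^v$ follows from Lemma \ref{Phi}.
\end{proof}

We call $Z=Z^V$ the \emph{normalized trace function}. Formula \eqref{Z}
defines it for all generic $y$, with no condition on $B\mu-\mu$. By
\eqref{tau}, $Z_\gamma$ is divisible by $x^\gamma$. Thus $Z$ is a power
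series in $x$, whose coefficients are rational in $y$ and Laurent
polynomials in $z=(z_1,\dots,z_N)$.

\section{Convergence and meromorphic continuation}

\subsection{The statement}

Let $\mathcal D$ be the set of $(z,x,y)$ with
$$z\in(\C^*)^N,\quad\bar x\in H^B,\quad\bar y\in H,\quad|s|<s_V,\quad
p\in\mathbb P^1,\quad|p|\ne1.$$
Below, the upper sign refers to $|p|<1$ and the lower sign to $|p|>1$.

\begin{theo}\label{conv}
{\rm(i)} $Z$ is the Taylor series in $s$ of a meromorphic function on
$\mathcal D$. On each compact subset, this function becomes holomorphic
after multiplication by finitely many factors of the form
$$1-X_\gamma^\kappa\ \ (\gamma\in\Gamma^\circ),\qquad
1-Y_\gamma^{\pm1}\ \ (\gamma\in\Gamma),\qquad
1-c\,s^ap^{\pm b}z_j/z_i,$$
where $a\ge1$, $b\ge0$ and $c^{-1}\in\Sigma$.

{\rm(ii)} Let $\mu$ be generic and $|p|\ne1$. The power series
$\Psi^v(\lambda,\mu)$ converges absolutely if
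$$|q^{-2(\lambda,\alpha_i)}|<1\ \ (0\le i\le r),\qquad|s|<s_V,\qquad
|sz_j/z_i|<r_V\ \ (1\le i,j\le N).$$

{\rm(iii)} The trace function $\Psi_T^{v_1,\dots,v_N}$ converges if in
addition $|z_1|\gg\dots\gg|z_N|$. It extends to a meromorphic function of
$(z,\lambda,\mu)$ in the region $z\in(\C^*)^N$, $|s|<s_V$, $|p|\ne1$.
\end{theo}

{\bf Remark 1.} The function $F_T$ of \cite{ESV} uses the Verma module with
$\mu$ replaced by $-\mu$, so it corresponds to $|p|>1$. Its other factors
are the Weyl denominator and matrices built from solutions of the ABRR
equation in finite dimensional modules, whose convergence is known
\cite[Section 3.1]{ESV}. So the theorem gives the convergence of $F_T$
predicted there.

{\bf Remark 2.} Each qKZB or dual qKZB equation contains finitely many
shifts, and these preserve the region in (iii). Both sides of such an
equation are therefore meromorphic functions on it. The
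Macdonald--Ruijsenaars operators are infinite sums of shifts, and we do not
study their convergence.

\subsection{The proofs}

Fix a relatively compact open set $\mathcal K$ in a component of
$\mathcal D$. All estimates are uniform on $\mathcal K$. Fix a Hermitian norm
on $V$ for which the weight spaces are orthogonal. Then
$\|\pi(K_\gamma)\|\le s_V^{-|\gamma|}$ for $\gamma\in Q_+$.

A \emph{word} is a product of generators $f_i$. For $b\in U^-$, let $\|b\|$
be the infimum of $\sum|c_j|$ over all expansions $b=\sum c_jb_j$ into
words. This norm is submultiplicative and $B$-invariant. The same definition
with $c_j\in\End V$ gives a norm on $U^-\otimes\End V$, which is
submultiplicative for either order of multiplication in $\End V$. For
$A\in U^-\otimes U^+$ we write $\|A\|$ for $\|(1\otimes\pi)A\|$.

\begin{lem}\label{growth}
The numbers $c_n=\sum_{|\gamma|=n}(\|\Theta_\gamma\|+\|L_\gamma\|)$ grow at
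most exponentially.
\end{lem}

\begin{proof}
For $\gamma\ne0$ we have
$$\sum\Theta_\beta^-L_\eta^-\otimes\Theta_\beta^+L_\eta^+=0,\qquad
\sum q^{2|\beta|-(\beta,\gamma)}\,\Theta_\beta^-L_\eta^-\otimes
L_\eta^+\Theta_\beta^+=0.$$
The first identity is $\Theta L=1$. For the second, apply
$a\otimes b\mapsto S^{-1}(b)a$ to the last two factors of \eqref{hd}, and
use $(1\otimes S^{-1})\Theta_\eta=q^{-2|\eta|}(1\otimes K_\eta)L_\eta$, which
follows from \eqref{anti}.

The terms with $\beta=0$ or $\eta=0$ add up to $\Theta_\gamma+L_\gamma$ in
the first identity, and to
$q^{2|\gamma|-(\gamma,\gamma)}\Theta_\gamma+L_\gamma$ in the second. Apply
$1\otimes\pi$. Only terms with $\beta,\eta,\gamma\in\Gamma\cup\{0\}$
survive, and the inner products of such elements take finitely many values.
So all the coefficients are bounded, and
$q^{2|\gamma|-(\gamma,\gamma)}\to0$. For large $|\gamma|$ we can thus solve
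for $\Theta_\gamma$ and $L_\gamma$, and obtain
$$c_n\le C\sum_{0<j<n}c_jc_{n-j}\qquad(n>n_0).$$
Choose $R$ such that $c_n\le R^n/(16Cn^2)$ for $1\le n\le n_0$. Since
$\sum_{0<j<n}j^{-2}(n-j)^{-2}\le16n^{-2}$, this bound holds for all $n\ge1$
by induction.
\end{proof}

\begin{lem}\label{bounds}
There are constants $C,R$, a finite product $D_1$ of factors
$1-Y_\gamma^{\pm1}$ with $\gamma\in\Gamma$, and a finite product $D_2$ of
factors $1-X_\gamma^\kappa$ with $\gamma\in\Gamma^\circ$, with the following
property. For all $\gamma$ and all $b\in U^-_\gamma$, the functions
$D_1(1\otimes\pi)J_\gamma$ and $D_2\tau(b)$ are holomorphic on $\mathcal K$,
and
$$\|D_1J_\gamma\|\le CR^{|\gamma|},\qquad
\|D_2\tau(b)\|\le CR^{|\gamma|}\|b\|.$$
\end{lem}

\begin{proof}
By \eqref{abrr},
$J_\gamma=\frac{Y_\gamma}{1-Y_\gamma}\sum_{\eta\ne0}L_\eta J_\beta$, and only
$\gamma\in\Gamma$ matters after applying $1\otimes\pi$. As $|p|\ne1$, we have
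$|Y_\gamma/(1-Y_\gamma)|\le2$ for all $\gamma\in\Gamma$ with $|\gamma|$
greater than some $n_0$. Let $D_1$ clear the denominators in degrees
$\le n_0$, and put $j_n=\sum_{|\gamma|=n}\|D_1J_\gamma\|$. Then
$j_n\le2\sum_{i\ge1}c_ij_{n-i}$ for $n>n_0$. By Lemma \ref{growth} we may
choose $R$ with $2\sum_{i\ge1}c_iR^{-i}\le1$, and induction gives
$j_n\le CR^n$.

For $\tau$, it is enough to consider a word $b\in U_\gamma^-$ with
$\gamma\in\Gamma^\circ$. Put $n=|\gamma|$. Let $\tau'(b)$ be
$\tau(b_{(1)})\pi(b_{(2)})$ with the term $\tau(b)\pi(K_\gamma)$ omitted.
Apply \eqref{tau} $\kappa$ times. Since
$\tau(b)\pi(K_{\kappa\gamma^\circ})=
q^{\kappa(\gamma^\circ,\gamma^\circ)}\tau(b)$, we get
\begin{equation}\label{solved}
(1-X_\gamma^\kappa)\tau(b)=\sum_{j=1}^\kappa x^{j\gamma}\,\tau'(B^jb)\,
\pi(K_{B\gamma+\dots+B^{j-1}\gamma}).
\end{equation}
So $\tau(b)$ is rational, with denominators of the stated kind.

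Choose $\varepsilon>0$ with
$\theta=(1+\varepsilon)\sup_{\mathcal K}|s|/s_V<1$. Enlarge $R$ so that
$\|\pi(f_i)\|\le\varepsilon(R/s_V)^{d_i}$ for all $i$. Suppose that the
required bound holds in degrees less than $n$, with some $C$ and $D_2$.
Expanding the product of the $\Delta(f_i)=f_i\otimes K_i+1\otimes f_i$ gives
$$\|D_2\tau'(B^jb)\|\le C\bigl((1+\varepsilon)R/s_V\bigr)^n.$$
For $\gamma\in\Gamma^\circ$, the factor $\bar x^{\bar\gamma}$ is bounded on
$\mathcal K$. Hence $D_2$ times the right side of \eqref{solved} has norm at
most $C'\theta^n\cdot CR^n$, where $C'$ does not depend on $C,D_2,n$. Take
$n_0$ such that $|X_\gamma|\le1/2$ and $2C'\theta^n\le1$ for $n>n_0$. Then
choose $D_2$ and $C$ for the degrees $\le n_0$. The bound follows by
induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By Lemma \ref{bounds}, the series $D_1D_2Z[u]$ converges for small $u$. We
continue it to the disc $|u|<2$.

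Let $\varphi$ be the bialgebra map $f_i\mapsto s^{d_i}f_{T(i)}$,
$K_i\mapsto K_{T(i)}$. Let $g$ act on $V[\nu]$ by $\bar x^{\bar\gamma}$ if
$\nu^\circ=\bar\gamma^\circ$ for some $\gamma\in Q_+$, and by $0$ otherwise.
Then \eqref{tau} reads
$\tau(b)=\tau(\varphi b_{(1)})\pi(\varphi b_{(2)})g$. Iterating $l$ times,
we get
\begin{equation}\label{iter}
\tau(b)=\tau(\varphi^lb_{(1)})\,\pi(\varphi^lb_{(2)})g\,
\pi(\varphi^{l-1}b_{(3)})g\cdots\pi(\varphi b_{(l+1)})g.
\end{equation}
Let $\mathcal U$ be the completion of $U^-$ in the norm
$\sum R^{|\gamma|}\|b_\gamma\|$, and let $\mathcal B$ be the Banach algebra
$\mathcal U\otimes(\End V)^{\otimes l}$. Consider the homomorphism
$$\psi:U^-\to\mathcal B,\qquad
\psi(b)=\varphi^lb_{(1)}\otimes\pi(\varphi^lb_{(2)})\otimes\dots\otimes
\pi(\varphi b_{(l+1)}).$$
For $v\in V[\nu]\subset V^0$ put
$$\mathcal J(u)=(\psi\otimes\pi)(J[u])(1\otimes v),\qquad
\mathcal T(u)=(\psi\otimes\pi)\Theta[u].$$
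Since $\psi$ is multiplicative, its norm on $U_\gamma^-$ is at most
exponential in $|\gamma|$. So $\mathcal T$ and $D_1\mathcal J$ are
holomorphic for small $u$. By \eqref{iter} and Lemma \ref{bounds},
$D_2Z[u]v$ is the image of $\mathcal J(u)$ under a bounded linear map
$\mathcal B\otimes V\to V$, which is holomorphic on $\mathcal K$ and does not
depend on $u$. It is therefore enough to continue $\mathcal J$.

When the last two tensor factors of \eqref{ha} act in finite dimensional
modules, the insertion of $K_\beta$ is conjugation by a constant diagonal
matrix. The same holds for the first two factors of \eqref{hd}. So
$\mathcal T(u)$ is a product of constant invertible matrices, the element
$(\varphi^l\otimes\pi)\Theta[u]$, and the matrices
$$(\pi_{V_i}B^a\otimes\pi_{V_j})\,\Theta[s^auz_j/z_i],\qquad1\le a\le l.$$
Since $\sup_{\mathcal K}|s|<1$, Lemma \ref{growth} lets us choose $l$ so
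that $(\varphi^l\otimes\pi)\Theta[u]^{\pm1}$ converge in
$\mathcal U\otimes\End V$ for $|u|<2$. By Theorem \ref{KS},
$\mathcal T(u)^{\pm1}$ are then holomorphic for $|u|<2$, up to finitely many
denominators $1-cs^auz_j/z_i$ with $a\ge1$ and $c^{-1}\in\Sigma$.

Let $g'$ act on $V[\nu+\xi]$ by $\bar y^\xi q^{(\xi,\xi)}$ for
$\xi\in\bar Q$. Equation \eqref{abrr} can be written in either of the forms
\begin{equation}\label{diff}
\mathcal J(u)=g'\,\mathcal T(pu)^{-1}\mathcal J(pu),\qquad
\mathcal J(u)=\mathcal T(u)\,g'^{-1}\mathcal J(u/p).
\end{equation}
Use the first if $|p|<1$ and the second if $|p|>1$. A bounded number of
steps takes the disc $|u|<2$ into the disc of convergence of $\mathcal J$.
Thus $D_1D_2Z[u]$ extends to $|u|<2$, with finitely many denominators
$1-cs^ap^{\pm b}uz_j/z_i$. The extensions for different $\mathcal K$ agree,
since they have the same germ at $u=0$.

Now put $u=1$. As $a\ge1$, the new denominators have no zeros in $|u|<2$ when
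$s$ is small. There $\sum D_1D_2Z_\gamma$ converges locally uniformly, and
$Z_\gamma$ is divisible by $s^{|\gamma|}$. So our function has Taylor series
$Z$, which proves (i).

For (ii), fix $z$ and $y$. The inequalities define a connected Reinhardt
domain in the variables $(\bar x,s)$, which contains the locus $s=0$. None
of the factors in (i) vanishes on it. So the Laurent series of $Z$ converges
absolutely there, and so does that of $\chi$.

For (iii), it remains to treat the fusion matrix $\mathbf J$. Its
convergence for $|z_1|\gg\dots\gg|z_N|$ and its meromorphic continuation are
known \cite{FR,EFK}. They also follow from Lemma \ref{bounds} and
\eqref{diff}, with $\psi$ replaced by the action on
$V_1(z_1)\otimes\dots\otimes V_{j-1}(z_{j-1})$, $\pi$ by $\pi_{V_j}$, and $u$
by $z_j$.
\end{proof}

\section{The qKZB heat equation}

From now on $T=1$. Thus $V^0=V[0]$, $X_\gamma=x^\gamma q^{(\gamma,\gamma)}$
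and $\Gamma^\circ\subset\Gamma$.

\subsection{The equation}

The value of $Z(w,y)$ at $p=\infty$ does not depend on $\bar y$. Denote it by
$Z(w,\infty)$, and put
$$\Q(w)=Z(w,\infty)^{-1},\qquad
\vartheta(t)=\sum_{\xi\in\bar Q}q^{(\xi,\xi)}t^\xi\quad(t\in H).$$

\begin{theo}[qKZB heat equation]\label{heat}
For generic $\mu$, the identity
\begin{equation}\label{heateq}
Z(x,y)=\int_{H_c}\vartheta(\bar x\bar y/t)\,Z(x,w)\,\Q(w)\,Z(w,y)\,dt,
\qquad w=(t,sp),
\end{equation}
holds as an identity of power series in $s$. If $|p|\ne1$, both sides
converge and are equal for all sufficiently small $s$.
\end{theo}

{\bf Remark 1.} Let $\hbar$ be real and put
$F(\lambda,\mu)=q^{2(\lambda,\mu)}Z(x,y)\Q(y)$. Integrating each monomial,
we can rewrite \eqref{heateq} as
$$\int F(\lambda,\xi)F(\xi,\mu)\,q^{-(\xi,\xi)}\,d\bar\xi=
q^{(\lambda,\lambda)+(\mu,\mu)}F(\lambda,\mu).$$
Here $\xi$ has level $\omega+k$, $\bar\xi$ runs over the imaginary subspace
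of $\h'$, and $\int q^{-(\bar\xi,\bar\xi)}d\bar\xi=1$. This is the affine
form of the equation in \cite[Section 2.3]{EV2}.

{\bf Remark 2.} Given $\Q$, equation \eqref{heateq} has only one solution of
the form $1+\sum_{\beta,\gamma\ne0}Z_{\beta\gamma}x^\beta y^\gamma$. Indeed,
$Z_{\beta\gamma}$ enters the right side only in total degree greater than
$|\beta|+|\gamma|$. So the heat equation characterizes the trace function.

\subsection{The proofs}

We begin with a form of the symmetry identity of \cite{ESV,S2} suited to our
normalization. Let $\sigma$ be the anti-involution of $U$ with
$$\sigma(e_i)=q^{-d_i}K_i^{-1}f_i,\qquad\sigma(f_i)=q^{d_i}e_iK_i,\qquad
\sigma(q^h)=q^h.$$
It preserves $\Delta$. On a weight module, $\sigma(a)$ is conjugate to
$\sigma_0(a)$ by the operator acting as $q^{(\nu,\nu)/2}$ in weight $\nu$.
So the two agree when $a$ has weight zero. Let $V^\vee$ be the dual module
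defined by $\sigma$. It equals $\bigotimes V_j^\vee(z_j^{-1})$ and has the
same weights as $V$.

\begin{prop}\label{sym}
As power series in $x$ and $y$, $Z^V(x,y)$ is the transpose of
$Z^{V^\vee}(y,x)$.
\end{prop}

\begin{proof}
The map $A\mapsto\sigma_0(A^+)\otimes\sigma_0(A^-)$ is an anti-automorphism
of $U^-\otimes U^+$ which fixes $L$. Let $I_\gamma$ be the image of
$J_\gamma(x)$. Then $I_\gamma=X_\gamma\sum I_\beta L_\eta$. By \eqref{tau} and
\eqref{hc}, the tensors $q^{(\gamma,\gamma)}(\tau\otimes1)L_\gamma$ satisfy
the same recursion, so they equal $(\Pi\pi\otimes1)I_\gamma$.

Let $\langle\,,\rangle$ be the form on $U_\gamma^-$ inverse to the
nondegenerate symmetric tensor $L_\gamma^-\otimes\sigma_0(L_\gamma^+)$. Then
\eqref{Z} shows that $Z(x,y)$ is the action on $V[0]$ of
$$\sum_\gamma q^{-(\gamma,\gamma)}\,
\langle J_\gamma^-(x),J_\gamma^-(y)\rangle\;
\sigma_0(J_\gamma^+(x))\,J_\gamma^+(y).$$
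This element has weight zero, and applying $\sigma_0$ to it exchanges $x$
and $y$.
\end{proof}

Next we interpret $\Q$. For $v\in V[0]$ define the intertwiner
$$\widetilde\Phi^v={\rm flip}\circ(\R^{21})^{-1}\Phi^v:\
M(\mu)\to V\widehat\otimes M(\mu).$$

\begin{lem}\label{Qlem}
{\rm(i)} $\Tr_{M(\mu)}(\widetilde\Phi^vw^{\deg})=\chi(w)\Q(w)Z(w,y)v$.

{\rm(ii)} The function $\Q(w)$, $w=(t,\zeta)$, is meromorphic for
$z\in(\C^*)^N$, $t\in H$, $|\zeta|<1$. On each compact subset it has a
denominator which is a finite product of factors
$1-w^\gamma q^{-(\gamma,\gamma)}$ with $\gamma\in\Gamma$, and
$1-c\zeta^az_j/z_i$ with $a\ge1$.
\end{lem}

\begin{proof}
For $b\in U_\gamma^-$ put $\phi(b)=\Tr((b\otimes1)\Phi^vw^{\deg})$. It has
weight $-\gamma$. Moving $b$ around the trace gives
$\phi(b)=w^\gamma\pi(b_{(2)})\phi(b_{(1)})$. By \eqref{hc},
$(\phi\otimes1)L_\gamma=G_\gamma^-\phi(1)\otimes G_\gamma^+$, where
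\begin{equation}\label{G}
G_0=1,\qquad G_\gamma=w^\gamma\sum q^{-(\beta,\gamma)}\,
L_\eta^-G_\beta^-\otimes G_\beta^+L_\eta^+.
\end{equation}
We have $(\R^{21})^{-1}=q^{-\Omega}L$, and $q^{-\Omega}$ is trivial on
$M(\mu)\otimes V[0]$. So the trace in (i) is
$$\sum_\gamma L_\gamma^+\phi(L_\gamma^-)=
\chi(w)\Bigl(\sum_\gamma G_\gamma^+G_\gamma^-\Bigr)Z(w,y)v.$$
The $G_\gamma$ do not depend on $y$. Let $p\to\infty$ in each coefficient.
By Lemma \ref{Phi} and \eqref{inter}, $L\Phi^v$ becomes the map
$a\mapsto\bar\Delta(a)(1\otimes v)$, whose weighted trace is $\chi(w)v$.
Hence $\sum G_\gamma^+G_\gamma^-=\Q(w)$ on $V[0]$, which proves (i).

For (ii), put $\mathcal G(u)=(\pi\otimes\pi)G[u]$. The argument used for $J$
in Lemma \ref{bounds} applies to \eqref{G}. It shows that $\mathcal G$
converges near $u=0$ after multiplication by finitely many factors
$1-w^\gamma q^{-(\gamma,\gamma)}$. The scalar
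$t^{\bar\gamma}q^{-(\beta,\gamma)}$ depends only on $\bar\beta,\bar\gamma$,
which are determined by the weights of the matrix entries involved. So
\eqref{G} has the form
$\mathcal G(u)=\mathcal M(\zeta u)\mathcal G(\zeta u)$, where the entries of
$\mathcal M(u)$ are entries of $(\pi\otimes\pi)L[u]$ times constant multiples
of monomials in $t$. By Theorem \ref{KS}, iterating this equation continues
$\mathcal G$ to $u=1$ with the stated denominators.
\end{proof}

The next lemma takes the place of quantum dimensions. Identities of this
kind appear in the derivation of the Macdonald--Ruijsenaars equations in
\cite{EV1,S2}; we give a direct proof.

\begin{lem}\label{dim}
Let $W$ be a Verma module, $\xi$ a weight of $W$, and $x'=q^{-2\xi}x$.
Define operators on $W[\xi]$ by
$$P=\sum_\gamma S(J_\gamma^-(x))\,J_\gamma^+(x),\qquad
P'=\sum_\gamma S^{-1}(J_\gamma^+(x'))\,J_\gamma^-(x').$$
Then $\chi(x)P=\chi(x')P'$ as power series in $x$.
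\end{lem}

\begin{proof}
Put $\hat x=q^{-\xi}x$. For $b\in U_\gamma^-$ define
\begin{align*}
\tau_1(b)&=\Tr_{U^-}\bigl(a\mapsto\Delta(\hat x^{\deg}a)(b\otimes1)\bigr):\
W[\xi+\gamma]\to W[\xi],\\
\tau_2(b)&=\Tr_{U^-}\bigl(a\mapsto(b\otimes1)\bar\Delta(\hat x^{\deg}a)
\bigr):\ W[\xi]\to W[\xi-\gamma].
\end{align*}
Then $\tau_1(1)=\chi(x)$ and $\tau_2(1)=\chi(x')$. Taking the weighted trace
of \eqref{inter} over $a\in U^-$, we find on $W[\xi]$
\begin{equation}\label{two}
\sum_\gamma\tau_1(\Theta_\gamma^-)\Theta_\gamma^+=
\sum_\gamma\Theta_\gamma^+\tau_2(\Theta_\gamma^-).
\end{equation}
Put $A_\gamma=(\tau_1\otimes1)\Theta_\gamma$ and
$C_\gamma=(\tau_2\otimes1)\Theta_\gamma$. We let their second factors act
on $W[\xi]$ and on $W[\xi-\gamma]$ respectively. Moving $b$ around the
traces and using \eqref{ha} and \eqref{hb}, we get
\begin{align*}
A_\gamma&=\hat x^\gamma\sum q^{(\beta,\xi+\gamma)}\,
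A_\beta^-\Theta_\eta^-\otimes\Theta_\eta^+A_\beta^+,\\
C_\gamma&=\hat x^\gamma\sum q^{-(\beta,\xi-\gamma)}\,
\Theta_\eta^-C_\beta^-\otimes C_\beta^+\Theta_\eta^+.
\end{align*}
These recursions determine $A_\gamma$ and $C_\gamma$ from $A_0$ and $C_0$.

Now apply $S\otimes1$ to \eqref{abrr} at $x$, apply $1\otimes S^{-1}$ to
\eqref{abrr} at $x'$, and use \eqref{anti}. We obtain the same two
recursions, because
$$x^\gamma q^{(\gamma,\gamma)-(\eta,\xi+\gamma)}=
\hat x^\gamma q^{(\beta,\xi+\gamma)},\qquad
x'^\gamma q^{(\gamma,\gamma)+(\eta,\xi-\gamma)}=
\hat x^\gamma q^{-(\beta,\xi-\gamma)}.$$
So $A_\gamma=\chi(x)(S\otimes1)J_\gamma(x)$ and
$C_\gamma=\chi(x')(1\otimes S^{-1})J_\gamma(x')$. Substituting these into
\eqref{two} proves the lemma.
\end{proof}

Finally, if a functional $\ell$ on a tensor product vanishes on the images
of all $\Delta(f_i)$, then
\begin{equation}\label{coinv}
\ell(bm_1\otimes m_2)=\ell(m_1\otimes S(b)m_2),\qquad b\in U^-.
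\end{equation}
This is immediate for $b=f_i$, and follows for words by induction.

\begin{proof}[Proof of Theorem \ref{heat}]
Fix $\mu$, put $W=M(\mu)$, and let $\lambda$ and $\lambda+\mu$ be generic.
Take $v\in V[0]$ and $v^*\in V^\vee[0]$. Since $M(\lambda)$ is irreducible,
it is isomorphic to its restricted $\sigma$-dual. So the transpose of
$\Phi^{v^*}:M(\lambda)\to M(\lambda)\widehat\otimes V^\vee$ is an
intertwiner $\Phi':M(\lambda)\otimes V\to M(\lambda)$, with
$1_\lambda^*\Phi'(1_\lambda\otimes v')=v^*(v')$. Consider
$$\Xi=(\Phi'\otimes1)(1\otimes\widetilde\Phi^v)\in
\End_U(M(\lambda)\otimes W).$$
On each vector this is a finite sum, since the weights of $M(\lambda)$ are
bounded above. We compute two traces involving $\Xi$.

\emph{Step 1: the ordinary trace.} For $\beta\in Q_+$ write
$\xi=\mu-\rho-\beta$. The intertwiners $\Phi^m$, $m\in W[\xi]$, give an
isomorphism
$$\bigoplus_\beta M(\lambda+\xi)\otimes W[\xi]\simeq M(\lambda)\otimes W,$$
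because the $M(\lambda+\xi)$ are irreducible and the characters agree. So
$\Xi\Phi^m=\Phi^{\Xi_\beta m}$, where
$$\Xi_\beta m=(1_\lambda^*\otimes1)\,\Xi\,J(x)(1_\lambda\otimes m).$$
By \eqref{coinv}, the functional $1_\lambda^*\Phi'$ on $U^-\otimes V$ does
not depend on $\lambda$. Hence $\Xi_\beta$ is rational in $x$ and expands as
a power series in $x$.

Only the zero weight space of $V$ contributes to
$\Tr(\Xi\,(w^{\deg}\otimes w^{\deg}))$. So this trace is the trace of $\Phi'$
applied to the trace of $\widetilde\Phi^v$. It also equals
$\chi(w)\sum w^\beta\Tr\Xi_\beta$. By Proposition \ref{sym} and
Lemma \ref{Qlem}(i), we obtain
\begin{equation}\label{step1}
v^*\bigl(Z(x,w)\Q(w)Z(w,y)v\bigr)=
\sum_\beta\frac{w^\beta}{\chi(w)}\Tr\Xi_\beta.
\end{equation}

\emph{Step 2: a partial trace.} For an operator $A$ on
$M(\lambda)\otimes W$, define $\langle A\rangle\in\End W$ by
$\langle A\rangle m=(1_\lambda^*\otimes1)A(1_\lambda\otimes m)$. We have
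$$(1_\lambda^*\otimes1)\R^{21}=1_\lambda^*\otimes q^{\lambda-\rho},\qquad
\R(\Phi'\otimes1)=(\Phi'\otimes1)\R^{13}\R^{23}.$$
Also $\R\widetilde\Phi^v={\rm flip}\circ\Phi^v$, and on vectors with first
factor $1_\lambda$ the operator $\R^{13}$ acts as $q^{\lambda-\rho}$ in the
third factor. Thus
$\langle\R^{21}\R\,\Xi\rangle=q^{2(\lambda-\rho)}(1\otimes v^*)\Phi^v$, and
\begin{equation}\label{step2}
\Tr_W\bigl(\langle\R^{21}\R\,\Xi\rangle q^{2\rho}\bigr)=
q^{2(\lambda,\mu-\rho)}\chi(x)\,v^*(Z(x,y)v).
\end{equation}

\emph{Step 3: the same partial trace, summand by summand.} Let $W^*$ be the
restricted dual defined by $S$. For $m^*\in W[\xi]^*$ put
$$\Phi_{m^*}=(1\otimes{\rm ev})(\Phi^{m^*}\otimes1):\
M(\lambda)\otimes W\to M(\lambda+\xi).$$
In the notation of Lemma \ref{dim}, $x'=q^{2(\beta+\rho)}xy$, and
Lemma \ref{Phi} gives
$$\Phi_{m^*}(1_\lambda\otimes m')=\sum_\gamma
m^*\bigl(S(J_\gamma^+(x'))m'\bigr)\,J_\gamma^-(x')1_{\lambda+\xi}.$$
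Let $m\in W[\xi]$. Applying \eqref{coinv} to $1^*_{\lambda+\xi}\Phi_{m^*}$
gives the first of the following formulas. The second follows from
\eqref{top} and the equality $S^{-1}=q^{-2|\gamma|}S$ on $U^+_\gamma$:
$$\Phi_{m^*}\Phi^m=m^*(Pm),\qquad
\Tr_W\bigl(\langle\Phi^m\Phi_{m^*}\rangle q^{2\rho}\bigr)=
q^{2(\rho,\xi)}m^*(P'm).$$
Here the term $\gamma$ of $P'$ comes from $W[\xi-\gamma]$ and is divisible by
$x^\gamma$. The operator $P$ is a finite sum with constant term $1$, so it
is invertible as a rational function of $x$.

Take dual bases $m_j,m_j^*$ for each $W[\xi]$. By the first formula,
$$\R^{21}\R\,\Xi=\sum_{\beta,j}c_\beta\,
\Phi^{\Xi_\beta P^{-1}m_j}\,\Phi_{m_j^*},\qquad
c_\beta=q^{(\lambda+\xi,\lambda+\xi)-(\lambda,\lambda)-(\mu,\mu)}.$$
One has $c_\beta q^{2(\rho,\xi)}=
q^{2(\lambda,\mu-\rho)}q^{(\beta,\beta)}(xy)^\beta$. Remove the common factor
$q^{2(\lambda,\mu-\rho)}$. The trace over each weight space of $W$ is then a
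finite sum of rational functions of $x$, and the term indexed by
$(\beta,\gamma)$ is divisible by $x^{\beta+\gamma}$. We may therefore expand
in $x$ and sum over $\gamma$ first. By Lemma \ref{dim},
$$\Tr(P'\Xi_\beta P^{-1})=\frac{\chi(x)}{\chi(x')}\Tr\Xi_\beta.$$
Comparing with \eqref{step2}, we get
\begin{equation}\label{step3}
v^*(Z(x,y)v)=\sum_\beta
\frac{q^{(\beta,\beta)}(xy)^\beta}{\chi(q^{2(\beta+\rho)}xy)}\Tr\Xi_\beta.
\end{equation}

\emph{Step 4: integration.} Integration against
$\vartheta(\bar x\bar y/t)\,dt$ sends $w^\beta$ to
$q^{(\beta,\beta)}(xy)^\beta$. By the Weyl--Kac denominator formula, every
monomial $w^\gamma$ in $1/\chi(w)$ has $\rho-\gamma$ in the Weyl group orbit
of $\rho$. Hence $(\gamma,\gamma)=2(\rho,\gamma)$, and
$$(\beta+\gamma,\beta+\gamma)=(\beta,\beta)+2(\beta+\rho,\gamma).$$
So integration takes the right side of \eqref{step1} to the right side of
\eqref{step3}. This proves \eqref{heateq} for power series.

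If $|p|\ne1$, then by Theorem \ref{conv} and Lemma \ref{Qlem} the integrand
is holomorphic in $(s,t)$ near $\{0\}\times H_c$. The last assertion follows.
\end{proof}

\section{Continuation to all values of the moduli}

We keep the assumption $T=1$. The right side of \eqref{heateq} involves the
trace function only at the moduli $(s,sp)$ and $(sp,p)$, which are smaller
than $(s,p)$. This allows us to remove the condition $|s|<s_V$.

\begin{theo}\label{full}
The function $Z$ extends meromorphically to the domain
$$z\in(\C^*)^N,\qquad\bar x,\bar y\in H,\qquad|s|<1,\qquad|p|<1.$$
On each compact subset it becomes holomorphic after multiplication by
finitely many factors
\begin{equation}\label{den}
1-X_\gamma,\qquad1-Y_\gamma,\qquad1-c\,s^ap^bz_j/z_i,
\end{equation}
where $\gamma\in\Gamma$, $c\in\C$, $a,b\ge0$ and $a+b\ge1$. Throughout this
domain, $Z^V(x,y)$ is the transpose of $Z^{V^\vee}(y,x)$.
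\end{theo}

The proof needs a lemma on contour integrals, in the spirit of
\cite[Appendix]{R}. Let $E$ be a connected open subset of the unit bidisc
which contains $(0,0)$. Let $\mathcal X_E$ be the set of $(z,x,y)$ with
$(s,p)\in E$. Call a meromorphic function on $(\C^*)^n\times\mathcal X_E$
\emph{tame} if there is a finite set $\mathcal S$ of Laurent monomials in
$t_1,\dots,t_n$, with constant coefficients, having the following property.
On each compact subset, the function becomes holomorphic after
multiplication by finitely many factors of the form \eqref{den} or
$$1-A\cdot(sp)^j,\qquad A\in\mathcal S,\ j\ge1.$$
All these factors equal $1$ on the locus $s=p=0$, so a tame function is
holomorphic near it.

\begin{lem}\label{tame}
If $f$ is tame, then $\oint_{|t_n|=1}f\,dt_n/t_n$, defined near $s=p=0$,
extends to a tame function on $(\C^*)^{n-1}\times\mathcal X_E$.
\end{lem}

\begin{proof}
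Let $\mathcal K\subset(\C^*)^{n-1}\times\mathcal X_E$ be a connected,
relatively compact open set which meets the locus $s=p=0$. Since
$\mathcal S$ is finite, we can choose $0<\varepsilon<1$ with the following
property over $\mathcal K$. Every $A\in\mathcal S$ of positive degree in
$t_n$ has $|A|<1$ for $|t_n|=\varepsilon$, and every $A\in\mathcal S$ of
negative degree has $|A|<1$ for $|t_n|=1/\varepsilon$.

On the annulus $\varepsilon\le|t_n|\le1/\varepsilon$ over $\mathcal K$, write
$f=h/(D_0D_+D_-)$ with $h$ holomorphic. Here $D_0,D_+,D_-$ collect the
factors of zero, positive and negative degree in $t_n$. Let $1-C_+$ be a
factor of $D_+$ of degree $a$, and $1-C_-$ a factor of $D_-$ of degree $-b$.
Then $1-C_+^bC_-^a$ does not depend on $t_n$, and it lies in the ideal of
Laurent polynomials generated by $1-C_+$ and $1-C_-$.

Let $D$ be the product of these elements over all pairs of factors. Then $D$
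lies in the ideal generated by $D_+$ and $D_-$. Indeed, on expanding the
product, a term which misses some factor of $D_+$ contains every factor of
$D_-$. Hence
$$DD_0f=\frac{h_+}{D_+}+\frac{h_-}{D_-}$$
with $h_\pm$ holomorphic.

Near $s=p=0$, the functions $D_\pm$ have no zeros in the annulus. There we
may integrate the first term over $|t_n|=\varepsilon$ and the second over
$|t_n|=1/\varepsilon$. By the choice of $\varepsilon$, these two integrals
are holomorphic on all of $\mathcal K$. This extends the integral of $f$ to
$\mathcal K$, with denominator $DD_0$. The extensions agree as $\mathcal K$
increases. The monomials in $t_1,\dots,t_{n-1}$ which occur in $DD_0$ belong
to a finite set depending only on $\mathcal S$, so the result is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Fix $\theta<1$ and put $E_c=\{|s|<\theta,\ |p|<\theta,\ |sp|<c\}$. It
suffices to show that $Z$ extends to a tame function on $\mathcal X_{E_c}$
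(with $n=0$) for every $c>0$.

Theorem \ref{conv} gives such an extension for $|s|<s_V$. The same theorem
for $V^\vee$, together with Proposition \ref{sym}, gives one for $|p|<s_V$.
They agree on the intersection, because they have the same Taylor series at
$s=p=0$. This settles the case $c=s_V^2$.

Suppose that the claim holds for $c$. If $(s,p)\in E_{c/\theta}$, then
$(s,sp)$ and $(sp,p)$ lie in $E_c$. By this and Lemma \ref{Qlem}(ii), the
integrand of \eqref{heateq} is tame on $H\times\mathcal X_{E_{c/\theta}}$,
with the finite set
$$\mathcal S=\{q^{\pm(\bar\gamma,\bar\gamma)}t^{\bar\gamma}:\
\gamma\in\Gamma\}.$$
Applying Lemma \ref{tame} $r$ times, we extend the integral to a tame
function on $\mathcal X_{E_{c/\theta}}$. By Theorem \ref{heat}, it equals $Z$
near $s=p=0$. So the claim holds for $c/\theta$, and hence for all $c$.

The symmetry follows from Proposition \ref{sym} by analytic continuation.
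\end{proof}

\end{document}
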